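\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lb}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Att}{\mathtt A}
\newcommand{\Dtt}{\mathtt D}
\newcommand{\Ntt}{\mathtt N}
\newcommand{\Stt}{\mathtt S}
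\newcommand{\Ttt}{\mathtt T}
\newcommand{\mt}{\mathbf t}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Blocks and fusion rules of a modular category]{On the blocks and the fusion rules of a non-semisimple modular category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 18M20, 18M15, 16T05.}

\begin{abstract}
We consider a modular category, not necessarily semisimple, over an algebraically closed field of characteristic $0$.
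We show that its fusion algebra is a quotient of the algebra of endomorphisms of the identity functor by a nilpotent ideal.
Hence two simple objects are in the same block if and only if they have the same Hopf link invariants.
We then give a matrix, proportional to the usual $S$-matrix in the semisimple case, that puts the fusion rules in block diagonal form along the blocks of the category.
In particular, the eigenvalues of the fusion matrices, counted with multiplicities, are the Hopf link invariants of the simple objects.
This extension of the Verlinde theorem was found for the logarithmic $(1,p)$ models by Fuchs, Hwang, Semikhatov and Tipunin.
As an application, every non-semisimple block has a singular Cartan matrix.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Modular categories and the Verlinde theorem}
Throughout, the base field $\ku$ is algebraically closed of characteristic $0$.
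A \emph{modular category} is a finite ribbon tensor category $\cC$ with non-degenerate braiding, see \S\ref{subsec:monodromy}; semisimplicity is not required.
Examples are the categories of modules over factorizable ribbon Hopf or quasi-Hopf algebras, in particular over ribbon Drinfeld doubles.

Let $\cF$ be the \emph{fusion algebra} of $\cC$, that is, its Grothendieck ring with scalars extended to $\ku$. It has a basis $\{[U]: U\in\Irr\cC\}$ indexed by the simple objects. The \emph{fusion matrix} $\Ntt_x$ of $x\in\cF$ is the matrix of the multiplication by $x$ in this basis.
Let $\cZ$ be the algebra of natural endomorphisms of the identity functor, called here the \emph{center}. Encircling a strand by a loop colored with $X$ gives an algebra map
\begin{align}\label{eq:rho}
\rho&:\cF\to\cZ, & \rho([X])_Y&=\ptr^{l}_X(c_{Y,X}c_{X,Y}),
\end{align}
where $c$ is the braiding and $\ptr^l$ the left partial trace. If $U$ is simple, then $\rho(x)_U=\omega_U(x)\id_U$ for a character $\omega_U:\cF\to\ku$. The scalars $\omega_U(x)$ are the (open) \emph{Hopf link invariants} of $U$.

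When $\cC$ is semisimple, the Verlinde theorem \cite{Ve,Tu} says that the $S$-matrix diagonalizes all the $\Ntt_x$, with diagonal entries $\omega_U(x)$, and that the characters $\omega_U$ are pairwise distinct.

\medbreak
Otherwise the algebra $\cF$ is not semisimple \cite{GR2}, so that the fusion matrices cannot be diagonalized. What should replace the Verlinde theorem is a basic problem in logarithmic conformal field theory, see the surveys \cite{Fu,FS,CG}.
An answer for the $(1,p)$ models was proposed in \cite{FHST} and related to quantum groups in \cite{FGST}: a modified $S$-matrix puts the fusion rules in block diagonal form, and the diagonal blocks match the linkage classes of the simple modules. The same match between the fusion algebra and the blocks can be read from the computations for small quantum groups \cite{Ke,La} and for Drinfeld doubles of Taft algebras \cite{BBKNZ}. To our knowledge, it has not been established beyond such families of examples.

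The following is known in general. The map $\rho$ is injective \cite{Sh1,GR2}, and this leads to a formula for the fusion coefficients in terms of the modular group action on the whole of $\cZ$, which is larger than $\cF$ \cite{GR1}. The image under $\rho$ of the classes of the projective objects was determined in \cite{CW} for Hopf algebras and in \cite{GR2} for categories. It was recently deduced in \cite[Proposition 3.2]{EGNO2} that $U\mapsto\omega_U$ is a bijection from the simple projective objects to the characters of $\cF$ that do not vanish on all projective objects. This settles the match for the semisimple blocks. Here we settle it for all blocks.

\subsection{Blocks and Hopf links}
Our first result says that the Hopf links detect the blocks.

\begin{maintheorem}\label{mainthm:blocks}
Let $\cC$ be a modular category. There is an algebra map $\pi:\cZ\to\cF$ with nilpotent kernel such that $\pi\rho=\id$. Consequently:
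\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:idempotents} Every idempotent of $\cZ$ belongs to $\rho(\cF)$.
\item\label{item:linkage} Two simple objects $U$, $W$ are in the same block if and only if $\omega_U=\omega_W$. Every character of $\cF$ is of the form $\omega_U$.
\end{enumerate}
\end{maintheorem}

Thus we may write $\omega_b$ for the character attached to a block $b$. Let $\theta\in\cZ$ be the twist. Its semisimple part $\theta^{\rm s}$ is a linear combination of idempotents, so that $\theta^{\rm s}=\rho(v)$ for a unique $v\in\cF$, necessarily invertible. Let $\Ttt$ be the diagonal matrix with entries $\theta_U$, $U\in\Irr\cC$, and set
\begin{align}\label{eq:S}
\Stt\coloneqq\Ttt\,\Ntt_v\,\Ttt.
\end{align}
For semisimple $\cC$ this is the usual $S$-matrix, up to a scalar.

\begin{maintheorem}\label{mainthm:verlinde}
For every $x\in\cF$, the matrix $\Stt\,\Ntt_x\,\Stt^{-1}$ is block diagonal with respect to the partition of $\Irr\cC$ by the blocks of $\cC$. Its diagonal block at $b$ is the sum of $\omega_b(x)\id$ and a nilpotent matrix. In particular,
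\begin{align}\label{eq:charpoly}
\det(t-\Ntt_x)=\prod_{U\in\Irr\cC}\bigl(t-\omega_U(x)\bigr).
\end{align}
Moreover, $(\Stt\Ttt^{-1})^3=\Stt^2$.
\end{maintheorem}

That is, the Verlinde theorem holds for the semisimple parts of the fusion matrices. We do not compute the nilpotent parts.

It follows that the number of blocks, and the numbers of simple objects in them, depend only on the fusion rules. It also follows that the Cartan matrix of \emph{each} non-semisimple block is singular; the singularity of the full Cartan matrix goes back to \cite{Lo,EO}. See Corollaries \ref{coro:fusion-algebra} and \ref{coro:cartan}.

\medbreak
Section \ref{sec:prelim} collects what we need on the modified trace and on the non-degeneracy of the braiding.
Theorem \ref{mainthm:blocks} is proved in Section \ref{sec:center}. There we realize every element of $\cZ$ as a Hopf link colored by a \emph{pseudo-object}, a notion modeled on the pseudo-traces of Miyamoto \cite{Mi}.
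In Section \ref{sec:verlinde} we deduce Theorem \ref{mainthm:verlinde} by evaluating a family of torus links in two ways and reducing modulo primes. In the semisimple setting, these links give the generalized Frobenius--Schur indicators of \cite{NS}; the congruence that we use is of the kind employed for indicators in \cite{KSZ}.

\subsection{Notations and conventions}
Our reference for tensor categories is \cite{EGNO}. We fix a modular category $\cC$ and suppress the associativity, unit and pivotal isomorphisms. Algebras and modules are finite-dimensional over $\ku$, and functors are $\ku$-linear. The left and right partial traces are $\ptr^l$ and $\ptr^r$. The monodromy is $\mu_{X,Y}\coloneqq c_{Y,X}c_{X,Y}$, thus
\begin{align*}
\theta_{X\ot Y}=\mu_{X,Y}(\theta_X\ot\theta_Y).
\end{align*}
An endomorphism of a simple object is identified with a scalar.

The full subcategory of projective objects is denoted by $\cP$; it is closed under duals and under tensoring with arbitrary objects. The projective cover of $U\in\Irr\cC$ is $P(U)$. We fix a projective generator $G$ and put $B\coloneqq\End G$. Then $\Hom(G,-)$ is an equivalence from $\cC$ to the category of right $B$-modules. The algebra $\cZ$ is isomorphic to the center of $B$, and also to the algebra of natural endomorphisms of the identity functor of $\cP$.

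The set of blocks of $\cC$ is $\Bl\cC$. Given $b\in\Bl\cC$, we denote by $\varepsilon_b\in\cZ$ its primitive idempotent, by $|b|$ the number of its simple objects and by $C_b$ its Cartan matrix. The ideal of $\cF$ spanned by the classes of the projective objects is $\cJ$. The semisimple part of a matrix $\Ntt$ is $\Ntt^{\rm s}$. We often write $X$ instead of $[X]$.

\section{Hopf links and the modified trace}\label{sec:prelim}

\subsection{The modified trace}
By \cite{GKP} and \cite[\S 4]{GR2}, there is a family of linear maps $\mt_P:\End P\to\ku$, $P\in\cP$, with the following properties.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item It is \emph{cyclic}: $\mt_P(hf)=\mt_Q(fh)$ for all $f:P\to Q$ and $h:Q\to P$.
\item It is compatible with partial traces: for all $X\in\cC$,
\begin{align}\label{eq:partial}
\mt_{X\ot P}&=\mt_P\circ\ptr^l_X, & \mt_{P\ot X}&=\mt_P\circ\ptr^r_X.
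\end{align}
\item The pairings $\Hom(Q,P)\times\Hom(P,Q)\to\ku$, $(h,f)\mapsto\mt_P(hf)$, are non-degenerate.
\end{itemize}
We fix such a family. By non-degeneracy, any cyclic family of linear maps $\End P\to\ku$, $P\in\cP$, has the form $h\mapsto\mt_P(z_Ph)$ for a unique $z\in\cZ$.

A \emph{trace} on an algebra $E$ is a linear form vanishing on $[E,E]$. Since $\mt_G$ makes $B$ a symmetric algebra, we have
\begin{align}\label{eq:dim-traces}
\dim\{\text{traces on }B\}=\dim\cZ.
\end{align}

\subsection{Hopf links with a coupon}
Given $X\in\cC$ and $\beta\in\End X$, we define $\rho(X,\beta)\in\cZ$ and $[X,\beta]\in\cF$ by
\begin{align*}
\rho(X,\beta)_Y&=\ptr^l_X\bigl((\beta\ot\id)\mu_{X,Y}\bigr),\\
[X,\beta]&=\sum_{U\in\Irr\cC}\tr\bigl(\beta\,|\,\Hom(P(U),X)\bigr)\,[U].
\end{align*}
Notice that $[X,\beta]$ is linear and cyclic in $\beta$. If $X=\bigoplus_{\lambda}X_\lambda$ is the decomposition in generalized eigenobjects of $\beta$, then $[X,\beta]=\sum_\lambda\lambda[X_\lambda]$. Hence $[X,\beta]=0$ if $\beta$ is nilpotent, and $[X,\beta]\in\cJ$ if $X$ is projective. The next lemma is well known.

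\begin{lemma}\label{lema:coupon}
$\rho(X,\beta)=\rho([X,\beta])$.
\end{lemma}

\begin{proof}
Let $P\in\cP$ and $h\in\End P$. By \eqref{eq:partial},
\begin{align*}
\mt_P\bigl(h\,\rho(X,\beta)_P\bigr)=\mt_{X\ot P}\bigl((\beta\ot h)\mu_{X,P}\bigr).
\end{align*}
Since $\ku$ is algebraically closed, $X$ has a $\beta$-stable composition series. Let $U_1,\dots,U_r$ be its factors and $\lambda_1,\dots,\lambda_r$ the scalars induced by $\beta$; thus $[X,\beta]=\sum_i\lambda_i[U_i]$. The induced filtration of $X\ot P$ has projective factors, hence splits, and $(\beta\ot h)\mu_{X,P}$ is triangular with respect to it. By cyclicity, the right-hand side above equals
\begin{align*}
\sum_i\lambda_i\,\mt_{U_i\ot P}\bigl((\id\ot h)\mu_{U_i,P}\bigr)=\sum_i\lambda_i\,\mt_P\bigl(h\,\rho(U_i)_P\bigr).
\end{align*}
We conclude by the non-degeneracy of $\mt$.
\end{proof}

\subsection{Natural transformations and the monodromy}\label{subsec:monodromy}
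Let $\Lb=\int^{X}X^*\ot X$ be the coend of $\cC$, with structure maps $\iota_X:X^*\ot X\to\Lb$. Every object is a quotient of a sum of copies of $G$, so $\iota_G$ is an epimorphism. The pairing $\varpi:\Lb\ot\Lb\to\uno$ is defined by
\begin{align*}
\varpi(\iota_X\ot\iota_Y)=(\operatorname{ev}_X\ot\operatorname{ev}_Y)(\id_{X^*}\ot\mu_{X,Y^*}\ot\id_Y).
\end{align*}
The braiding is \emph{non-degenerate} when $\varpi$ is so, that is, when $\varpi$ exhibits $\Lb$ as its own dual \cite{Ly}. By \cite[Theorem 1.1]{Sh2}, this is equivalent to the triviality of the M\"uger center. We use it in the following form.

\begin{lemma}\label{lema:nat}
Let $P\in\cP$ and let $\alpha$ be a natural endomorphism of the functor $-\ot P$. Then there are morphisms $f:P\to G^*\ot G\ot P$ and $f':G^*\ot G\ot P\to P$ such that
\begin{align*}
\alpha_X&=(\id_X\ot f')(\mu_{X,G^*}\ot\id_{G\ot P})(\id_X\ot f), & X&\in\cC.
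\end{align*}
\end{lemma}

\begin{proof}
The natural endomorphisms $\alpha$ of $-\ot P$ correspond bijectively to the morphisms $\widetilde\alpha:\Lb\ot P\to P$, by the rule
\[\widetilde\alpha(\iota_X\ot\id_P)=(\operatorname{ev}_X\ot\id_P)(\id_{X^*}\ot\alpha_X).\]
As $\varpi$ is non-degenerate, $\widetilde\alpha=(\varpi\ot\id_P)(\id_{\Lb}\ot f_0)$ for some $f_0:P\to\Lb\ot P$. As $P$ is projective, $f_0=(\iota_G\ot\id_P)f$ for some $f$. The claim follows from the definition of $\varpi$, with $f'=\operatorname{ev}_G\ot\id_P$.
\end{proof}

\section{The center as an extension of the fusion algebra}\label{sec:center}

Here we construct the map $\pi$ and prove Theorem \ref{mainthm:blocks}.

\subsection{Flat objects}
Let $E$ be an algebra. We denote by $\cC_E$ the category of objects $X\in\cC$ provided with an algebra map $E\to\End X$; the morphisms are the $E$-linear ones. The functor $\Hom(G,-)$ identifies $\cC_E$ with the category of $(E,B)$-bimodules. Thus the projective objects of $\cC_E$ are the direct summands of the objects $E\ot P$, $P\in\cP$. By the Eilenberg--Watts theorem, $F\mapsto F(G)$ is an equivalence from the category of right exact endofunctors of $\cC$ to $\cC_B$.

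If $M$ is a right $E$-module and $X\in\cC_E$, then we have the object $M\ot_EX$ of $\cC$, and $\Hom(P,M\ot_EX)\simeq M\ot_E\Hom(P,X)$ for $P\in\cP$. We say that $X$ is \emph{flat} if $-\ot_EX$ is exact; equivalently, if $\Hom(P,X)$ is a projective $E$-module for all $P\in\cP$. For instance, $G\in\cC_B$ is flat.

\begin{lemma}\label{lema:flat}
Let $X\in\cC_E$ and $X'\in\cC_{E'}$ be flat.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:flat-tensor} $X\ot X'\in\cC_{E\ot E'}$ is flat.
\item\label{item:flat-proj} If $P\in\cP$, then $X\ot P$ is a projective object of $\cC_E$.
\item\label{item:flat-gen} $G\ot G$, with $B$ acting on the first factor, is a projective generator of $\cC_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts. A module is projective if its $\Tor_1$ with every simple module vanishes. The simple modules over a tensor product of two algebras are the tensor products of simple modules.

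\ref{item:flat-tensor} Let $M_\bullet$ and $M'_\bullet$ be projective resolutions of simple right modules over $E$ and $E'$, respectively. The complex
\begin{align*}
(M_\bullet\ot M'_\bullet)\ot_{E\ot E'}(X\ot X')\simeq(M_\bullet\ot_EX)\ot(M'_\bullet\ot_{E'}X')
\end{align*}
is exact in positive degrees, because the tensor product of $\cC$ is biexact.

\ref{item:flat-proj} Consider the bimodule $Q=\Hom(G,X\ot P)$. By \ref{item:flat-tensor} it is projective over $E$. Let $M$ be a simple right $E$-module and $M'$ a simple left $B$-module. Now $M\ot_EQ\simeq\Hom(G,(M\ot_EX)\ot P)$ is projective over $B$. Hence
\[\Tor_1^{E\ot B^{\rm op}}(M\ot M',Q)\simeq\Tor_1^B(M\ot_EQ,M')=0.\]

\ref{item:flat-gen} Keep this notation, with $E=B$ and $X=P=G$. We have to see that $M\ot_BQ\ot_BM'\neq0$ for all $M$, $M'$. Here $U=M\ot_BG$ is simple, and $U\ot G$ is a projective generator of $\cC$, since $\Hom(U\ot G,W)\simeq\Hom(G,U^*\ot W)\neq0$ for all $W\in\Irr\cC$. The claim follows.
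\end{proof}

Let $s$ be a trace on $E$. An $E$-linear endomorphism of $E\ot P$ has the form $\sum_ir(e_i)\ot h_i$, where $r(e_i)$ is the right multiplication by $e_i\in E$ and $h_i\in\End P$. We put
\begin{align*}
\mt^s_{E\ot P}\Bigl(\sum_ir(e_i)\ot h_i\Bigr)\coloneqq\sum_is(e_i)\,\mt_P(h_i).
\end{align*}
This family is cyclic. Hence it extends uniquely to a cyclic family $(\mt^s_Q)$ on all the projective objects $Q$ of $\cC_E$. From \eqref{eq:partial} we get
\begin{align}\label{eq:partial-s}
\mt^s_{Q\ot Y}&=\mt^s_Q\circ\ptr^r_Y, & Y&\in\cC,
\end{align}
first for $Q=E\ot P$ and then for its direct summands.

Given a projective $E$-module $N\simeq\bigoplus_iEe_i$, where the $e_i$ are idempotents, we set $s(N)\coloneqq\sum_is(e_i)$. Then
\begin{align}\label{eq:rank-s}
\mt^s_{N\ot P}(\id_N\ot h)&=s(N)\,\mt_P(h), & h&\in\End P.
\end{align}

\subsection{Pseudo-objects and their Hopf links}

\begin{definition}
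A \emph{pseudo-object} of $\cC$ is a triple $\xi=(E,X,s)$, where $E$ is an algebra, $X\in\cC_E$ is flat and $s$ is a trace on $E$. Its \emph{class} is
\begin{align*}
[\xi]\coloneqq\sum_{U\in\Irr\cC}s\bigl(\Hom(P(U),X)\bigr)\,[U]\in\cF.
\end{align*}
\end{definition}

An object $X$ is identified with $(\ku,X,\id)$. Given a second pseudo-object $\xi'=(E',X',s')$ and $\lambda\in\ku$, we define
\begin{align*}
\lambda\xi&=(E,X,\lambda s),\\
\xi+\xi'&=(E\times E',X\oplus X',s+s'),\\
\xi\ot\xi'&=(E\ot E',X\ot X',s\ot s'),
\end{align*}
the last one being a pseudo-object by Lemma \ref{lema:flat}.

\begin{lemma}\label{lema:class}
$[\lambda\xi+\xi']=\lambda[\xi]+[\xi']$ and $[\xi\ot\xi']=[\xi][\xi']$.
\end{lemma}

\begin{proof}
The first equality is clear. For each simple right $E$-module $M$, pick a primitive idempotent $e_M\in E$ with $Me_M\neq0$. The multiplicity of $Ee_M$ in a projective module $N$ is $\dim M\ot_EN$. Therefore
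\begin{align*}
[\xi]=\sum_Ms(e_M)\,[M\ot_EX].
\end{align*}
This expression is multiplicative, as we may take $e_{M\ot M'}=e_M\ot e_{M'}$.
\end{proof}

Next we take partial traces over $\xi$. Let $P,P'\in\cP$ and let $\alpha:X\ot P\to X\ot P'$ be $E$-linear. By Lemma \ref{lema:flat} \ref{item:flat-proj} and the non-degeneracy of $\mt$, there is a unique morphism $\ptr_\xi\alpha:P\to P'$ such that
\begin{align}\label{eq:ptr-xi}
\mt_P(h\,\ptr_\xi\alpha)&=\mt^s_{X\ot P}\bigl((\id_X\ot h)\alpha\bigr), & h&\in\Hom(P',P).
\end{align}
When $\xi$ is an object, this is the left partial trace, by \eqref{eq:partial}.

\begin{lemma}\label{lema:ptr}
Let $\alpha$ be as above.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:ptr-nat} $\ptr_\xi\bigl((\id_X\ot f')\alpha(\id_X\ot f)\bigr)=f'(\ptr_\xi\alpha)f$, for morphisms $f$, $f'$ in $\cP$.
\item\label{item:ptr-tensor} $\ptr_\xi(\alpha\ot\id_Y)=\ptr_\xi\alpha\ot\id_Y$, for $Y\in\cC$.
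\item\label{item:ptr-iter} $\ptr_{\xi\ot\xi'}\gamma=\ptr_{\xi'}\ptr_\xi\gamma$, for any $E\ot E'$-linear $\gamma\in\End(X\ot X'\ot P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{item:ptr-nat} follows from the cyclicity of $\mt$ and $\mt^s$.

\ref{item:ptr-tensor} Let $h:P'\ot Y\to P\ot Y$ and $\overline h=\ptr^r_Yh$. By \eqref{eq:partial-s}, \eqref{eq:ptr-xi} and \eqref{eq:partial},
\begin{align*}
\mt^s_{X\ot P\ot Y}\bigl((\id_X\ot h)(\alpha\ot\id_Y)\bigr)&=\mt^s_{X\ot P}\bigl((\id_X\ot\overline h)\alpha\bigr)\\
&=\mt_P(\overline h\,\ptr_\xi\alpha)=\mt_{P\ot Y}\bigl(h(\ptr_\xi\alpha\ot\id_Y)\bigr).
\end{align*}

\ref{item:ptr-iter} Let $Q$ be projective in $\cC_{E'}$ and let $\delta\in\End(X\ot Q)$ be $E\ot E'$-linear. Then $Q\in\cP$, and $\ptr_\xi\delta$ is $E'$-linear by \ref{item:ptr-nat}. We claim that
\begin{align*}
\mt^{s\ot s'}_{X\ot Q}(\delta)=\mt^{s'}_Q(\ptr_\xi\delta).
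\end{align*}
By cyclicity and \ref{item:ptr-nat}, we may assume that $Q=E'\ot P''$ with $P''\in\cP$. Then $\delta=\sum_ir(e'_i)\ot\delta_i$, where each $\delta_i\in\End(X\ot P'')$ is $E$-linear, and both sides are equal to $\sum_is'(e'_i)\,\mt^s_{X\ot P''}(\delta_i)$. Now apply the claim to $Q=X'\ot P$ and $\delta=(\id_{X\ot X'}\ot h)\gamma$, for $h\in\End P$.
\end{proof}

The monodromy $\mu_{X,P}$ is $E$-linear and natural in $P$. By Lemma \ref{lema:ptr} \ref{item:ptr-nat}, there is a unique $\rho(\xi)\in\cZ$ such that
\begin{align*}
\rho(\xi)_P&=\ptr_\xi\mu_{X,P}, & P&\in\cP.
\end{align*}
This extends the definition \eqref{eq:rho}. In general $\rho(\xi)$ differs from $\rho([\xi])$.

\begin{lemma}\label{lema:rho-mult}
$\rho(\lambda\xi+\xi')=\lambda\rho(\xi)+\rho(\xi')$ and $\rho(\xi\ot\xi')=\rho(\xi)\rho(\xi')$.
\end{lemma}

\begin{proof}
The first equality is immediate from \eqref{eq:ptr-xi}. By the hexagon axioms,
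\begin{align*}
\mu_{X\ot X',P}=(\id_X\ot c_{P,X'})(\mu_{X,P}\ot\id_{X'})(\id_X\ot c_{X',P}).
\end{align*}
Hence, by Lemma \ref{lema:ptr} \ref{item:ptr-nat} and \ref{item:ptr-tensor},
\begin{align*}
\ptr_\xi\mu_{X\ot X',P}=c_{P,X'}(\rho(\xi)_P\ot\id_{X'})c_{X',P}=(\id_{X'}\ot\rho(\xi)_P)\mu_{X',P}.
\end{align*}
Applying $\ptr_{\xi'}$ and Lemma \ref{lema:ptr} \ref{item:ptr-iter}, we get the second equality.
\end{proof}

\subsection{The retraction}

\begin{prop}\label{prop:retraction}
Every element of $\cZ$ has the form $\rho(\xi)$ for a pseudo-object $\xi$. The assignment $\rho(\xi)\mapsto[\xi]$ is a well-defined algebra map $\pi:\cZ\to\cF$, and $\pi\rho=\id_{\cF}$.
\end{prop}

\begin{proof}
Let $\xi=(E,X,s)$ satisfy $\rho(\xi)=0$. Let $P\in\cP$ and let $\alpha$ be a natural endomorphism of $-\ot P$; notice that $\alpha_X$ is $E$-linear. By Lemmas \ref{lema:nat} and \ref{lema:ptr}, $\ptr_\xi\alpha_X=f'(\rho(\xi)_{G^*}\ot\id)f=0$. Thus $\mt^s_{X\ot P}(\alpha_X)=0$.

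Let now $F$ be a right exact endofunctor of $\cC$ such that $F(G)$ is projective in $\cC_B$. By Lemma \ref{lema:flat} \ref{item:flat-gen}, $F$ is a direct summand of $-\ot G^{\oplus n}$ for some $n$. Extending by zero on a complement, we conclude that
\begin{align}\label{eq:vanishing}
\mt^s_{F(X)}(\alpha_X)&=0 & &\text{for every natural endomorphism $\alpha$ of $F$.}
\end{align}
Fix $h\in\End G$ with $\mt_G(h)=1$. We apply \eqref{eq:vanishing} twice.

First take $F=\Hom(P(U),-)\ot G$ and $\alpha=\id\ot h$. By \eqref{eq:rank-s}, we get $s(\Hom(P(U),X))=0$ for all $U\in\Irr\cC$. Therefore $\rho(\xi)=0$ implies $[\xi]=0$.

Second, suppose that $\xi=(B,G,s)$ and take $F=\Hom(G,-)\ot G$. Then $F(G)=B\ot G$ and, for any $e\in B$, the map $r(e)\ot h$ is of the form $\alpha_G$. We get $s(e)=0$. Therefore the linear map $s\mapsto\rho(B,G,s)$, from the space of traces on $B$ to $\cZ$, is injective. By \eqref{eq:dim-traces} it is surjective.

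By Lemmas \ref{lema:class} and \ref{lema:rho-mult}, $\pi$ is well-defined, linear and multiplicative. Finally, $\pi\rho(X)=[X]$ for every object $X$.
\end{proof}

\subsection{The idempotents of the center}
The next lemma is contained in \cite[\S\S 7, 8]{GR2}, see also \cite{CW}. We give a short proof.

\begin{lemma}\label{lema:higman}
Let $b\in\Bl\cC$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:higman-dim} $\varepsilon_b\,\rho(\cJ)$ is contained in $\rho(\cJ)$ and has dimension $\rk C_b\geq1$.
\item\label{item:higman-nil} If $z\in\rho(\cJ)$, $Q\in\cP$ and $h\in\End Q$ is nilpotent, then $\mt_Q(z_Qh)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each linear form $\lambda$ on $\cJ$, there is a unique $z^\lambda\in\cZ$ such that
\begin{align*}
\mt_Q(z^\lambda_Qh)&=\lambda([Q,h]), & Q&\in\cP,\ h\in\End Q.
\end{align*}
The linear map $\lambda\mapsto z^\lambda$ is injective. If $P\in\cP$, then by cyclicity, \eqref{eq:partial} and Lemma \ref{lema:coupon},
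\begin{align*}
\mt_Q(\rho(P)_Qh)&=\mt_{P\ot Q}\bigl(\mu_{P,Q}(\id\ot h)\bigr)\\
&=\mt_{Q\ot P}\bigl((h\ot\id)\mu_{Q,P}\bigr)=\mt_P\bigl(\rho([Q,h])_P\bigr).
\end{align*}
Thus $\rho(\cJ)\subseteq\{z^\lambda:\lambda\in\cJ^*\}$. As $\rho$ is injective, the two spaces have the same dimension and are equal. This gives \ref{item:higman-nil}.

Now $\cJ=\bigoplus_b\cJ_b$, where $\cJ_b$ is spanned by the classes of the projective objects in $b$, and $\varepsilon_bz^\lambda=z^{\lambda\circ p_b}$, where $p_b$ is the projection onto $\cJ_b$. Since $\dim\cJ_b=\rk C_b$ and $C_b\neq0$, we get \ref{item:higman-dim}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{mainthm:blocks}.}
Suppose that the ideal $\ker\pi$ is not nilpotent. The algebra $\cZ$ is the product of the local algebras $\varepsilon_b\cZ$, so $\varepsilon_b\in\ker\pi$ for some $b$. Then
\[\varepsilon_b\,\rho(\cJ)\subseteq\ker\pi\cap\rho(\cF)=0,\]
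which contradicts Lemma \ref{lema:higman} \ref{item:higman-dim}. Thus $\ker\pi$ is nilpotent.

If $\varepsilon\in\cZ$ is an idempotent, then $\varepsilon$ and $\rho\pi(\varepsilon)$ are commuting idempotents with nilpotent difference. Hence they are equal, and \ref{item:idempotents} holds. Also, $\rho$ induces an isomorphism $\cF/\Jac\cF\simeq\cZ/\Jac\cZ$. The characters of $\cZ$ are the maps $z\mapsto z_U$, $U\in\Irr\cC$, and two of them coincide precisely when the simple objects are in the same block. This proves \ref{item:linkage}. \qed

\begin{remark}
Proposition \ref{prop:retraction} makes no use of the characteristic of $\ku$, but the nilpotency of $\ker\pi$ may fail in characteristic $p>0$. If $\Gamma$ is the cyclic group of order $p$, then the Drinfeld double $D(\ku\Gamma)\simeq\ku^\Gamma\ot\ku\Gamma$ has $p$ blocks, while its fusion algebra $\ku\Gamma$ is local.
\end{remark}

\section{The block diagonal form of the fusion rules}\label{sec:verlinde}

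For $x\in\cF$, let $\Dtt_x$ be the diagonal matrix with entries $\omega_U(x)$, $U\in\Irr\cC$. Matrices indexed by $\Irr\cC$ are identified with endomorphisms of $\cF$; thus $(\Ntt_X)_{W,U}=[X\ot U:W]$.

\subsection{A family of torus links}
Fix $X\in\cC$ and define a linear map $\partial:\cZ\to\cZ$ by
\begin{align*}
\partial(z)_Y&=\ptr^l_X(z_{X\ot Y}), & Y&\in\cC.
\end{align*}
For $n\geq1$ and $U\in\Irr\cC$, let $\sigma_i$ be the automorphism of $X^{\ot n}\ot U$ given by $c_{X,X}$ on the factors $i$ and $i+1$, where $1\leq i<n$. We set
\begin{align*}
\beta_n\coloneqq\sigma_1\cdots\sigma_{n-1}\bigl(\id_{X^{\ot(n-1)}}\ot\mu_{X,U}(\theta_X\ot\id_U)\bigr)\in\End(X^{\ot n}\ot U).
\end{align*}
The underlying braid is $\sigma_1\cdots\sigma_{n-1}\sigma_n^2$. It is the rotation by $2\pi/n$ of $n$ points lying on a circle around the last point, and its $n$-th power is the full twist on $n+1$ strands. In $\beta_n^n$ each $X$-strand receives one factor $\theta_X$. Hence
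\begin{align}\label{eq:beta-power}
\beta_n^n=\theta_U^{-1}\,\theta_{X^{\ot n}\ot U}.
\end{align}

\begin{lemma}\label{lema:torus}
Let $U\in\Irr\cC$.
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{item:torus-0} $\partial(\rho(U))=\omega_U(X)\rho(U)$. That is, $\partial\rho=\rho\,\Dtt_X$.
\item\label{item:torus-n} $\theta^{-n}\,\partial\bigl(\theta^n\rho(U)\bigr)=\rho(X^{\ot n}\ot U,\beta_n)$, for all $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:torus-0} We have $\mu_{U,X\ot Y}=(c_{X,U}\ot\id_Y)(\id_X\ot\mu_{U,Y})(c_{U,X}\ot\id_Y)$. By the cyclicity of the partial trace,
\begin{align*}
\partial(\rho(U))_Y&=\ptr^l_{U\ot X}\mu_{U,X\ot Y}=\ptr^l_{X\ot U}\bigl((\mu_{X,U}\ot\id_Y)(\id_X\ot\mu_{U,Y})\bigr)\\
&=\ptr^l_U\bigl((\rho(X)_U\ot\id_Y)\mu_{U,Y}\bigr)=\omega_U(X)\rho(U)_Y.
\end{align*}

\ref{item:torus-n} We use the invariance of the Reshetikhin--Turaev functor under isotopy \cite{RT,Tu}. Recall that a framed $(1,1)$-tangle is determined, up to isotopy, by its closure together with the distinguished component.

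Write the $3$-sphere as the union of two solid tori, with common boundary $\Sigma$. Let $K_Y$ and $K_U$ be their cores, with framing $0$, oriented so that their linking number is $1$. An oriented essential simple closed curve on $\Sigma$ is determined, up to isotopy, by its linking numbers with the two cores. Let $K_X\subset\Sigma$ be the curve that has linking number $n$ with $K_Y$ and $1$ with $K_U$, and give it the framing $n$. Color $K_X$, $K_Y$, $K_U$ by $X$, $Y$, $U$ and cut $K_Y$ open. We evaluate this tangle in two ways.

First regard $K_U$ as a braid axis. Then $K_X\cup K_Y$ is the closure of a braid on two strands, in which $X$ turns $n$ times around $Y$. With its framing, this braid gives $(\theta_X^n\ot\id)\mu_{X,Y}^n=\theta^n_{X\ot Y}(\id\ot\theta_Y^{-n})$, while the axis contributes $\rho(U)_{X\ot Y}$. So the value of the tangle is
\[\theta_Y^{-n}\ptr^l_X\bigl(\theta^n_{X\ot Y}\,\rho(U)_{X\ot Y}\bigr),\]
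the component at $Y$ of the left-hand side.

Next regard $K_Y$ as the axis. Then $K_X\cup K_U$ is the closure of the rotation by $2\pi/n$ of $n$ strands around the core $K_U$. In the closure of $\beta_n$ the $X$-component has framing $(n-1)+1=n$, and the $U$-component has framing $0$. So the value of the tangle is $\rho(X^{\ot n}\ot U,\beta_n)_Y$.
\end{proof}

\subsection{The matrix $\Stt$}
Write $\theta=\theta^{\rm s}u$ with $u\in\cZ$ unipotent. Theorem \ref{mainthm:blocks} enters the next proof through the equality $\theta^{\rm s}=\rho(v)$. We also need Vafa's theorem for finite tensor categories \cite{Et}: the scalars $\theta_U$, $U\in\Irr\cC$, are roots of unity. Fix $m\geq1$ such that $(\theta^{\rm s})^m=1$.

\begin{prop}\label{prop:key}
For all $x\in\cF$,
\begin{align}\label{eq:key}
\Ntt_v^{-1}\,\Dtt_x\,\Ntt_v=\Ttt\,\Ntt_x^{\rm s}\,\Ttt^{-1}.
\end{align}
\end{prop}

\begin{proof}
The fusion matrices commute, so both sides are linear in $x$. Thus we may assume that $x=X$ is an object. For integers $n\geq0$, define $\Att(n)\in\End\cF$ by
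\begin{align*}
\Att(n)(y)&=\pi\Bigl((\theta^{\rm s})^{-1}u^{-n}\,\partial\bigl(u^n\theta^{\rm s}\rho(y)\bigr)\Bigr), & y&\in\cF.
\end{align*}
Since $u$ is unipotent and $\ku$ has characteristic $0$, the entries of $\Att(n)$ are polynomials in $n$. By Lemma \ref{lema:torus} \ref{item:torus-0} and $\theta^{\rm s}=\rho(v)$,
\begin{align}\label{eq:A0}
\Att(0)=\Ntt_v^{-1}\,\Dtt_X\,\Ntt_v.
\end{align}

Let $n\geq1$ with $n\equiv1\pmod m$. Then $u^n\theta^{\rm s}=\theta^n$. By Lemmas \ref{lema:torus} \ref{item:torus-n} and \ref{lema:coupon}, for $U,W\in\Irr\cC$ we have
\begin{align*}
\Att(n)_{W,U}&=\tr(\beta_n\,|\,H), & &\text{where} & H&=\Hom(P(W),X^{\ot n}\ot U).
\end{align*}
By naturality, $\theta_{X^{\ot n}\ot U}$ acts on $H$ as the composition with $\theta_{P(W)}$, whose only eigenvalue is $\theta_W$. By \eqref{eq:beta-power}, each eigenvalue $\lambda$ of $\beta_n$ on $H$ satisfies $\lambda^n=\theta_W\theta_U^{-1}$; in particular it is a root of unity. Since $\dim H=(\Ntt_X^n)_{W,U}$, summing over the eigenvalues with multiplicities we get
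\begin{align}\label{eq:eigen}
\sum\lambda&=\Att(n)_{W,U}, & \sum\lambda^n&=(\Ttt\,\Ntt_X^n\,\Ttt^{-1})_{W,U}.
\end{align}
Hence the entries of $\Att$ take algebraic values at infinitely many integers. By interpolation, their coefficients are algebraic numbers.

Let $K\subset\ku$ be a number field that contains these coefficients, the $m$-th roots of unity and the eigenvalues of $\Ntt_X$. Pick $g\in GL(K)$ that puts $\Ntt_X$ in Jordan form. There are infinitely many primes $\ell>\max\{m,\dim\cF\}$ that split completely in $K$, and all of them satisfy $\ell\equiv1\pmod m$. Discarding finitely many, we may assume that the coefficients of $\Att$ and the entries of $g^{\pm1}$ are integral at the primes above $\ell$. Let $\mathfrak l$ be such a prime; its residue field is $\mathbb F_\ell$. From the Jordan form we see that $\Ntt_X^\ell\equiv\Ntt_X^{\rm s}\pmod{\mathfrak l}$.

Take $n=\ell$ in \eqref{eq:eigen}. The number $(\sum\lambda)^\ell-\sum\lambda^\ell$ belongs to $K$ and is $\ell$ times an algebraic integer. Therefore, modulo $\mathfrak l$,
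\begin{align*}
\Att(0)_{W,U}&\equiv\Att(\ell)_{W,U}\equiv\bigl(\Att(\ell)_{W,U}\bigr)^\ell\\
&\equiv(\Ttt\,\Ntt_X^\ell\,\Ttt^{-1})_{W,U}\equiv(\Ttt\,\Ntt_X^{\rm s}\,\Ttt^{-1})_{W,U}.
\end{align*}
The first and the last terms are elements of $K$ that do not depend on $\ell$. Being congruent modulo infinitely many primes, they are equal. Now \eqref{eq:key} follows from \eqref{eq:A0}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{mainthm:verlinde}.}
Since $\Ttt$ commutes with $\Dtt_x$, the equality \eqref{eq:key} says that
\begin{align*}
\Stt\,\Ntt_x^{\rm s}\,\Stt^{-1}&=\Dtt_x, & x&\in\cF.
\end{align*}
Thus $\Stt\,\Ntt_x\,\Stt^{-1}$ has semisimple part $\Dtt_x$ and commutes with $\Dtt_y$ for all $y\in\cF$. By Theorem \ref{mainthm:blocks} \ref{item:linkage}, the joint eigenspaces of the $\Dtt_y$ are the spans of the simple objects in the various blocks. This gives the block diagonal form, and hence \eqref{eq:charpoly}.

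Finally take $x=v$. As $v^m=1$, we have $\Ntt_v^{\rm s}=\Ntt_v$; also $\Dtt_v=\Ttt$. Then \eqref{eq:key} becomes $\Ttt\,\Ntt_v\,\Ttt=\Ntt_v\,\Ttt\,\Ntt_v$, whence $(\Stt\Ttt^{-1})^3=(\Ttt\,\Ntt_v)^3=\Stt^2$. \qed

\subsection{The fusion algebra and the Cartan matrices}
For $b\in\Bl\cC$, let $q_b\coloneqq\pi(\varepsilon_b)$ and $\cF_b\coloneqq q_b\cF$. Thus $\rho(q_b)=\varepsilon_b$.

\begin{coro}\label{coro:fusion-algebra}
The algebra $\cF$ is the product of the local algebras $\cF_b$, $b\in\Bl\cC$, and
\begin{align*}
\dim\cF_b&=|b|, & \dim q_b\cJ&=\rk C_b.
\end{align*}
Consequently, $\dim\Jac\cF=|\Irr\cC|-|\Bl\cC|$. The group $\operatorname{Gal}(\overline{\Q}/\Q)$ acts on $\Bl\cC$ by $\omega_{\tau b}(U)=\tau(\omega_b(U))$, $U\in\Irr\cC$, and this action preserves $|b|$ and $\rk C_b$.
\end{coro}

\begin{proof}
By Theorem \ref{mainthm:blocks}, the $q_b$ are the primitive idempotents of $\cF$. Now $\omega_U(q_b)$ is $1$ or $0$, according as $U$ is in $b$ or not. Thus $\Ntt_{q_b}$ has rank $|b|$, by \eqref{eq:charpoly}. The second equality is Lemma \ref{lema:higman} \ref{item:higman-dim}. The last claim holds because $\cF$ and $\cJ$ are defined over $\Q$.
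\end{proof}

\begin{coro}\label{coro:cartan}
If a block $b$ of $\cC$ is not semisimple, then $\det C_b=0$. In particular, $b$ has at least two simple objects.
\end{coro}

\begin{proof}
If $C_b$ is invertible, then $q_b\cJ=\cF_b$ by Corollary \ref{coro:fusion-algebra}, so that $\varepsilon_b\in\rho(\cJ)$. Let $Q$ be a projective generator of $b$. By Lemma \ref{lema:higman} \ref{item:higman-nil}, $\mt_Q$ vanishes on the ideal $\Jac\End Q$. By non-degeneracy this ideal is zero, that is, $b$ is semisimple.
\end{proof}

\begin{example}
Let $\cC$ be the category of modules over $\mathfrak u_q(\mathfrak{sl}_2)$, where $q$ is a primitive third root of unity. The simple modules $V_1$, $V_2$, $V_3$ have dimensions $1$, $2$, $3$, and the blocks are $\{V_1,V_2\}$ and $\{V_3\}$. We have
\begin{align*}
\Ntt_{V_2}&=\begin{pmatrix}0&1&2\\1&0&2\\0&1&0\end{pmatrix}, &
\Dtt_{V_2}&=\begin{pmatrix}-1&0&0\\0&-1&0\\0&0&2\end{pmatrix}, &
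\Ttt&=\begin{pmatrix}1&0&0\\0&1&0\\0&0&\zeta\end{pmatrix},
\end{align*}
where $\zeta$ is a primitive third root of unity. The matrix $\Ntt_{V_2}$ is not diagonalizable, and its characteristic polynomial is $(t+1)^2(t-2)$, as predicted by \eqref{eq:charpoly}. The idempotent of the second block is $e=\frac19(2V_1+2V_2+V_3)$, and $v=1+(\zeta-1)e$. Writing $\kappa=\zeta(\zeta-1)$, we obtain
\begin{align*}
\Stt=\frac19\begin{pmatrix}2\zeta+7&4\zeta-4&6\kappa\\2\zeta-2&4\zeta+5&6\kappa\\\kappa&2\kappa&3\kappa\end{pmatrix}.
\end{align*}
The last row of $\Stt$ is proportional to the vector of dimensions, and $\Stt e$ is proportional to $V_3$. Thus $\Stt\,\Ntt_{V_2}\,\Stt^{-1}$ has diagonal blocks of sizes $2$ and $1$.
\end{example}

\end{document}
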